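# Stable Integer and Fractional Thouless Pumping of Dissipative Temporal Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the cubic complex Ginzburg-Landau equation show a dissipative soliton being pumped for a few cycles, while linear gain fills the background with further pulses. We prove that the same equation has a parameter window, with positive gain, in which the pump suppresses the background and transports a single soliton over unlimited distance. The displacement per cycle is the rotation number of a circle map. It equals exactly 0 or 1 in explicit ranges of finite pump speed, where the field converges to a state that reproduces itself after every cycle. Between these phases lie fractional plateaus. Varying the nonlinear gain alone takes the displacement through every value in $[0,1]$, with the linear Hamiltonian held fixed.

---

A Thouless pump converts a slow cycle of a periodic potential into a quantized displacement [1]. In a Kerr medium the transported object can be a soliton [2]. Conservative solitons may follow the Chern number of a linear band [3], become trapped at high power [2,4], or move by fractional or anomalous amounts [5,6].

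Cao, Jia, Hu and Liang extended this subject to dissipative solitons (DSs) of the cubic complex Ginzburg-Landau equation (CGLE) [7]. From simulations over four cycles and a variational ansatz, they found a trapped-to-pumped transition controlled by the dissipative parameters. Later work, also numerical and approximate, reported switching by the pump speed [8] and fractional pumping on nonreciprocal lattices [9]. Rigorous equations of motion for dissipative pulses are available when the unperturbed pulse is stable with a spectral gap [10,11].

The DS of Ref. [7] has no such gap. The gain that sustains it also amplifies the background, so the free pulse is unstable on the line [12], and satellites appear in the simulations after about two cycles. It has therefore remained unproved that this soliton can be pumped indefinitely, or that its displacement is exactly quantized.

Here we prove both statements for narrow solitons and weak gain. (i) The pump itself stabilizes the DS, and the infinite-dimensional dynamics reduces to a circle map. (ii) This map gives explicit trapped and pumped phases, together with fractional and irrational transport between them. No spectral or adiabatic hypothesis is assumed.

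We study the model of Ref. [7] on the whole line $t\in\mathbb R$,
$$
i\partial_zA+\left[\tfrac12\partial_t^2+V+|A|^2\right]A=i\left[\beta\partial_t^2+\delta+\epsilon|A|^2\right]A, \tag{1}
$$
$$
V=V_s\cos^2(2\pi t)+V_l\cos^2(\pi t-\nu z). \tag{2}
$$
The parameters $\beta,\delta,\epsilon$ measure filtering, linear gain and nonlinear gain. The pump phase is $\theta=2\nu z$, and a cycle has length $L=\pi/\nu$. For $V=0$, Eq. (1) has the Pereira-Stenflo solution [13]
$$
A=B\,\Phi_d(Bt)\,e^{i\omega_dB^2z},\qquad \Phi_d(x)=c_d(\operatorname{sech}x)^{1+id}, \tag{3}
$$
where $c_d^2=1-d^2/2+3\beta d$, $\omega_d=(1-d^2)/2+2\beta d$, and
$$
\epsilon c_d^2=\beta(2-d^2)-\tfrac32d,\qquad \delta/B^2=\beta d^2+d-\beta. \tag{4}
$$
At fixed $\beta$ and $\delta$, the inverse width $B$ tends to infinity as $\epsilon$ increases to $\epsilon_p\simeq\beta/2$. For small $\beta$, $B^2\simeq3\delta/[2(\epsilon_p-\epsilon)]$. We use $B$ in place of $\epsilon$.

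The motion is governed by a mobility $\mu$ and a form factor $f$. Both depend only on $\beta$ and are defined exactly in the Supplementary Materials (SM). They satisfy
$$
\mu=\frac{3}{4\beta}[1+O(\beta)],\qquad f(\kappa)=\frac{\pi\kappa/2}{\sinh(\pi\kappa/2)}+O(\beta),\qquad f(0)=1.
$$
We introduce two effective amplitudes and a reduced speed,
$$
a=2V_sf(4\pi/B),\qquad b=V_lf(2\pi/B),\qquad u=\frac{\nu B^2}{\pi^2\mu}. \tag{5}
$$

**Theorem 1.** *Let $V_s,V_l$ range over a compact interval $I\subset(0,\infty)$. There are $\beta_0>0$ and $c_0=c_0(I)>0$ such that, for $0<\beta<\beta_0$ and $0<\delta<c_0\beta$, there are constants $B_0,C$ with the following property. Let $B\ge B_0$ and $0<\nu\le1$, and take any input*
$$
A(t,0)=Be^{i\phi_0}(\Phi_d+w_0)\big(B(t-t_0)\big),\qquad \|w_0\|_{H^1}\le B^{-2}.
$$

*(a) The solution is global and remains a single soliton. For some center $X(z)$ and phase $\phi(z)$,*
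$$
\sup_t\big|A-Be^{i\phi}\Phi_d\big(B(t-X)\big)\big|\le C/B\qquad\text{for all }z\ge0.
$$

*(b) The angle $\alpha=2\pi X$ converges exponentially to a solution of*
$$
u\frac{d\alpha}{d\theta}=G+r(\alpha,\theta),\qquad G=-a\sin2\alpha+b\sin(\theta-\alpha). \tag{6}
$$
*The function $r$ is independent of the input, $2\pi$-periodic in both arguments and Lipschitz in $\alpha$. It obeys $|r|\le C(|G|B^{-2}+B^{-3})$.*

*(c) There is a displacement per cycle $\rho$, independent of the input and continuous in $(\epsilon,\nu,V_s,V_l)$, such that*
$$
|X(nL)-X(0)-n\rho|<2\qquad\text{for all } n\in\mathbb N. \tag{7}
$$
*If $\rho=j/q$ is rational, the field converges, up to a global phase, to an exact solution satisfying $A(t,z+qL)=e^{i\vartheta}A(t-j,z)$ for a constant $\vartheta$.*

Equation (6) yields four kinds of behavior.

**Theorem 2.** *In the setting of Theorem 1, with $B_0$ and $C$ enlarged if necessary, the following hold.*

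*(I) Trapped phase: $\rho=0$ if $a-b>CB^{-3}$, or if $u\ge3b\max(1,b/a)$.*

*(II) Pumped phase: $\rho=1$ if $b-a>(1+CB^{-2})u+CB^{-3}$.*

*(III) Fractional plateaus: let $n\ge3$, and let $V_s/V_l$ be sufficiently small, depending on $n$. For all large $B$, $\rho=1-2/n$ on an open set of parameters containing $u=nV_l/\sqrt{n^2-4}$.*

*(IV) Continuous crossover: there are $c,\nu_0>0$ such that, if $V_l>2(1-c)V_s$ and $\nu<\nu_0$, then $\rho$ takes every value in $[0,1]$ as $\epsilon$ alone increases to $\epsilon_p$.*

In phase (II) the quantization has no correction in $\nu$ or $1/B$. As $\nu\to0$, phases (I) and (II) meet at
$$
\frac{V_l}{2V_s}=1-\frac{k}{B^2}+O(B^{-3}),\qquad k=\frac{\pi^4}{2}[1+O(\beta)]. \tag{8}
$$
Since gain and filtering fix $B$, this establishes the dissipatively induced transition of Ref. [7] for $V_l$ slightly below $2V_s$.

As an extrapolation outside the proved range, the condition $a=b$ with the small-$\beta$ form factor reads $V_l\cosh(\pi^2/B)=2V_s$. For $V_s=V_l$, $\delta=0.1$ and $\epsilon=0.8\epsilon_p$, it gives $\beta\approx0.027$. The crossover in Ref. [7] lies slightly lower, at $0.02$ to $0.025$.

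The theorems also revise the picture of Ref. [7] in two ways. First, the linear Hamiltonian does not contain $\epsilon$. By (IV), its Chern numbers cannot determine $\rho$, which may even be irrational. Second, Ref. [7] observed a soliton that was trapped for three cycles and then began to drift. In our window, Eq. (7) rules out such a delayed onset of unit pumping.

Stability rests on two effects. The phase modulation $V$ broadens the spectrum of weak radiation, which the filter then removes faster than the gain restores it. This effect is familiar from FM mode locking [14] and from the CGLE in a harmonic trap [15]. In addition, we show that the soliton absorbs long waves, so it does not undo that damping.

The leading-order drift law agrees with soliton perturbation theory [7,16]. The function $G$ is the Stoner-Wohlfarth torque [17], and quantized or phase-locked transport is known for damped mechanical systems [18]. What is new is that the full CGLE with positive gain obeys Eq. (6) at all distances, with the consequences listed in Theorem 2.

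In summary, dissipative Thouless pumping can be stable, exactly quantized at finite speed, and fractional. The constants $\beta_0,c_0,B_0$ are not evaluated here. The theorems do not cover the parameter values simulated in Ref. [7] or the multi-soliton states seen there.

---

# Supplementary Materials

Section I analyzes the spectrum of the limiting soliton. Section II proves that the pump damps radiation. Section III derives the equations for the soliton parameters and proves Theorem 1(a). Section IV proves Theorem 1(b,c), and Sec. V proves Theorem 2.

We write $h=1/B$, $D=\beta+i/2$, $Q=\operatorname{sech}x$ and $T=\tanh x$. The pairing is $\langle f,g\rangle=\operatorname{Re}\int\bar fg\,dx$, and $\|\cdot\|$ is the $L^2$ norm. Primes denote $\partial_x$. Dots denote $\partial_\tau$, where $\tau=z/h^2$.

## I. Spectrum of the soliton without pump

Let $\Phi,\omega$ be the values of $\Phi_d,\omega_d$ at $h=0$, where Eq. (3) becomes the arbitrary-amplitude soliton of Ref. [19]. In this section $d=\beta+O(\beta^3)$ is the corresponding chirp and $p=1+id$, so that $i\omega=Dp^2$. The linearization is
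$$
\mathcal Lw=Dw''-i\omega w+(\epsilon_p+i)(2|\Phi|^2w+\Phi^2\bar w).
$$
Spectral statements refer to its complexification. With $e_0=\Phi+x\Phi'$, $e_1=\Phi'$ and $e_2=i\Phi$, direct calculation gives
$$
\mathcal Le_0=2\omega e_2,\qquad \mathcal Le_1=\mathcal Le_2=0,\qquad \mathcal L(ix\Phi)=-\Phi'+2\beta i\Phi'. \tag{S1}
$$

**Lemma 1.** *For small $\beta>0$ the following hold.*

*(a) The spectral projection of $\mathcal L$ at zero is $P=\sum_{j=0}^2e_j\langle\psi_j,\cdot\rangle$. The function $\psi_0=Q+O(\beta)$ is even, $\psi_1$ is odd, and*
$$
\mu:=-\langle\psi_1,ix\Phi\rangle=\frac3{4\beta}[1+O(\beta)],\qquad \psi_1/\mu=iQ'+O(\beta).
$$

*(b) If $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$, then $\mathcal Lw=\lambda w$ has no nonzero bounded solution.*

*Proof of (a).* At $\beta=0$, zero is an isolated eigenvalue whose generalized kernel is spanned by $Q+xQ'$, $iQ$, $Q'$ and $ixQ$ [20]. Multiplying these by $i$ gives the generalized kernel of the adjoint. The perturbation is $O(\beta)$ from $H^2$ to $L^2$. Each parity sector therefore keeps a rank-two spectral projection near zero, which changes by $O(\beta)$.

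The even range is spanned by $e_0$ and $e_2$. Duality then gives $\psi_0=Q+O(\beta)$.

The odd projection $\Pi$ carries the eigenvalue $0$ and one further real eigenvalue $\lambda_\beta$. Choose $\psi=iQ'+O(\beta)$ in the range of $\Pi^*$ with $\langle\psi,\Phi'\rangle=0$. Then $\mathcal L^*\psi=\lambda_\beta\psi$. Pair $\psi$ with the last identity in Eq. (S1), and use $\int Q'^2=2/3$ and $\int xQQ'=-1$. This gives
$$
\lambda_\beta=-\tfrac43\beta[1+O(\beta)]<0.
$$
Now $\Pi(ix\Phi)$ equals $-\mu\Phi'$ plus an eigenvector for $\lambda_\beta$. Applying $\mathcal L-\lambda_\beta$ and using Eq. (S1) yields $\lambda_\beta\mu=-1+O(\beta)$. Finally, $\psi_1/\mu$ lies in the range of $\Pi^*$, and its pairings with $\Phi'$ and $ix\Phi$ are $O(\beta)$ and $-1$. Hence it equals $iQ'+O(\beta)$.

*Proof of (b).* The argument is an edge-bifurcation analysis in the spirit of Ref. [21]. Treat $w$ and $\bar w$ as independent components. The eigenvalue equation becomes
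$$
\begin{aligned}
w_1''-\kappa_1^2w_1&=F_1:=-p(p+1)Q^2(2w_1+Q^{2id}w_2),\\
w_2''-\kappa_2^2w_2&=F_2:=-\bar p(\bar p+1)Q^2(2w_2+Q^{-2id}w_1),
\end{aligned} \tag{S2}
$$
with $D\kappa_1^2=\lambda+i\omega$ and $\bar D\kappa_2^2=\lambda-i\omega$. For $\operatorname{Re}\lambda\ge0$, each root is zero or can be chosen with $|\arg\kappa_j|\le\pi/4+\frac12\arg D<\pi/2$. A bounded solution therefore obeys
$$
w_j'+\kappa_jw_j=-\int_x^\infty e^{-\kappa_j(x'-x)}F_j(x')\,dx', \tag{S3}
$$
and the mirror identity at $-\infty$.

Two bounds follow, uniformly in $\beta$. Subtracting the two identities gives $|\kappa_j|\|w_j\|_\infty\le C\|w\|_\infty$, so $\lambda$ is bounded. Integrating Eq. (S3) gives $\sup_{x\ge x_0}|w|\le2|w(x_0)|$ for a fixed large $x_0$.

Suppose (b) fails along a sequence $\beta\to0$. Take $w$ even or odd with $\|w\|_\infty=1$. By the two bounds, a subsequence converges locally to a nonzero solution of Eqs. (S2) and (S3) at $\beta=0$, where $\kappa_{1,2}^2=1\mp2i\lambda$. Solutions obeying Eq. (S3) are determined by $w(x_0)$, so they are spanned by the explicit solutions [22]
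$$
e^{-\kappa_1x}\big((\kappa_1+T)^2,\,-Q^2\big),\qquad e^{-\kappa_2x}\big(-Q^2,\,(\kappa_2+T)^2\big).
$$
At $x=0$, the determinant of their values is $4\lambda^2$, and that of their derivatives is $4\lambda^2\kappa_1\kappa_2$. Parity forces one of these to vanish. Part (a) excludes $\lambda\to0$. After exchanging components if necessary, we conclude that $\kappa_1\to0$, that $w$ is even, and that, rescaled, $w\to(T^2,-Q^2)$.

In this case $w_1(0)\to0$ and $F_1\to(T^2)''$. Equation (S3) at $x=0$ gives
$$
\int_0^\infty F_1\,dx=\kappa_1\Big[-w_1(0)+\int_0^\infty xF_1\,dx\Big]+O(\kappa_1^2)=-\kappa_1[1+o(1)].
$$
Multiply the two lines of Eq. (S2) by $T^2=1-Q^2$ and $-Q^2$, add, and integrate by parts on $[0,\infty)$. Use
$$
p(p+1)=2+3id+O(d^2),\qquad \kappa_2^2=2-4id+O(d^2+|\kappa_1|^2).
$$
The unperturbed terms cancel because $(T^2,-Q^2)$ solves the limiting equation. The two off-diagonal terms of order $d$ cancel each other. What remains is
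$$
\kappa_1[1+o(1)]=id\int_0^\infty\big[6Q^2(T^4-Q^4)+4Q^4\big]dx+o(d)=\tfrac23id+o(d).
$$
Thus $\operatorname{Im}\kappa_1>\operatorname{Re}\kappa_1\ge0$. This implies $\operatorname{Re}\lambda=\operatorname{Re}(D\kappa_1^2)<0$, a contradiction. ∎

We define the form factor by
$$
f(\kappa)=-\frac{\langle\psi_1,i\sin(\kappa x)\Phi\rangle}{\mu\kappa}. \tag{S4}
$$
Lemma 1(a) gives the expression in the main text. Expanding the sine and using $\int x^3QQ'=-\pi^2/4$ gives
$$
f(4\pi h)/f(2\pi h)=1-kh^2+O(h^4), \tag{S5}
$$
with $k$ as in Eq. (8).

## II. Damping of radiation by the pump

Let $\chi=\operatorname{sech}(x/4)$ and $\mathcal K=D\partial_x^2-i\omega-\chi^2$. At $\lambda=0$ the spatial exponents have real part $\pm1$, so $e_j$, $\psi_j$ and their derivatives are $O(e^{-|x|/2})$. Hence
$$
\mathcal L-P=\mathcal K+\chi M\chi
$$
for a bounded operator $M$. Given an initial distance $z_0=h^2\tau_0$, set
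$$
\|g\|_\sigma^2(z)=\int_{\tau_0}^{\tau}e^{-2\sigma h^2(\tau-\tau')}\|g(\tau')\|^2d\tau'.
$$

**Lemma 2.** *There is $c_0=c_0(I)>0$ with the following property. Let $\mathcal V=V(X(\tau)+hx,\theta(\tau))+\Omega(\tau)$ be real, with $|\mathcal V|\le K'$ and $|\dot X|+|\dot\theta|\le3h^2$. Let $\sigma\ge0$ and $\delta+\sigma\le2c_0\beta$. For $h<h_0(K')$, every solution of*
$$
\dot y=(\mathcal L-P)y+h^2(\delta+i\mathcal V)y+\chi f_1+f_2 \tag{S6}
$$
*satisfies*
$$
\|y(z)\|_{H^1}+\|\chi y\|_\sigma\le C\Big(e^{-\sigma(z-z_0)}\|y(z_0)\|_{H^1}+\|f_1\|_\sigma+h^{-1}\|f_2\|_\sigma\Big), \tag{S7}
$$
*where $C$ is independent of $h$ and $K'$.*

*Proof.* Multiplying $y$ by $e^{\sigma z}$ reduces the claim to $\sigma=0$, $\delta\le2c_0\beta$. The proof combines a hypocoercive functional [23] with Kato's smoothing method [24].

*Step 1: the soliton replaced by an absorber.* We claim that, with $\mathcal K$ in place of $\mathcal L-P$,
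$$
\sup\|y\|+h\|y\|_0+\|\chi y\|_0\le C\big(\|y(z_0)\|+\|f_1\|_0+h^{-1}\|f_2\|_0\big). \tag{S8}
$$
A phase rotation removes $\omega$ and $\Omega$. First take $\delta=f_1=f_2=0$, so that
$$
\partial_\tau\|y\|^2=-2\beta\|y'\|^2-2\|\chi y\|^2.
$$

Let $I_n=[n/h,(n+1)/h]$, $E=\sin^2(\pi hx)$ and $\zeta=E(V-\bar V)$, where $\bar V$ is the $E$-weighted cell average of $V$. Then $\int_{I_n}\zeta=0$. The quantity $c_V=h\int_{I_n}\zeta V$ is bounded below by a positive constant, because $V$ is never constant in $t$. Define
$$
U_n=h^{1/2}\int_{I_n}Ey,\qquad S_n=h^{1/2}\int_{I_n}\zeta y,\qquad g_n=h^{-1}\|y'\|_{I_n}.
$$
Poincaré's inequality gives $\|y-2h^{1/2}U_n\|_{I_n}\le Cg_n$. Hence $|S_n|\le Cg_n$ and $\|y\|_{I_n}\le2|U_n|+Cg_n$.

The weights $E$ and $\zeta$ vanish at the cell ends, and both $E\chi$ and $\zeta\chi$ are $O(h^2)$. Also, $\dot\zeta$ is $O(h^2)$ and has zero mean. One integration by parts gives
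$$
\dot S_n=2ih^2c_VU_n+h^2O\big(g_n+\|\chi y\|_{I_n}\big),\qquad \dot U_n=h^2O\big(g_n+\|y\|_{I_n}\big).
$$
Therefore $J=\sum_n\operatorname{Im}(\bar U_nS_n)$ satisfies $|J|\le C\|y\|^2$ and
$$
\dot J\ge ch^2\|y\|^2-C\big(\|y'\|^2+\|\chi y\|^2\big),
$$
with constants depending only on $I$. For small $c_1=c_1(I)$, the functional $\mathcal E=\|y\|^2-c_1\beta J$ is equivalent to $\|y\|^2$ and obeys
$$
\dot{\mathcal E}\le-c\beta\big(h^2\|y\|^2+\|\chi y\|^2\big).
$$
Gain adds $2\delta h^2\mathcal E$ to the right side, which is absorbed when $c_0$ is small. The sources add at most $C(\|\chi y\|+h^2\|y\|)\|f_1\|+C\|y\|\|f_2\|$. Young's inequality and integration give Eq. (S8).

*Step 2: two resolvent bounds.* We claim
$$
\|(\lambda-\mathcal K)^{-1}\chi\|\le Ch^{-1/2}\quad(\operatorname{Re}\lambda=h^2),\qquad 
\|\chi(\lambda-\mathcal L+P)^{-1}\chi\|\le C\quad(\operatorname{Re}\lambda>0). \tag{S9}
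$$
If $(\lambda-\mathcal K)y=\chi g$ with $\operatorname{Re}\lambda>0$, pairing with $y$ gives
$$
\|y'\|+\|\chi y\|+|y(0)|\le C\|g\|. \tag{S10}
$$
The representation (S3) then gives $|y_j'+\kappa_jy_j|\le Ce^{-x/4}\|g\|$ for $x>0$, and similarly for $x<0$. Solving this first-order equation yields $\|y_j\|\le C(\operatorname{Re}\kappa_j)^{-1/2}\|g\|$. When $\operatorname{Re}\lambda=h^2$ we have $\operatorname{Re}\kappa_j\ge c|\kappa_j|\ge c'h$. This proves the first bound.

For $\operatorname{Re}\lambda>0$, the operator $\lambda-\mathcal L+P$ is Fredholm of index zero. If it is not invertible, or if the second bound fails, there are sequences with
$$
(\lambda_n-\mathcal L+P)y_n=\chi f_n,\qquad \|\chi y_n\|=1,\qquad \|f_n\|\to0.
$$
By Eq. (S10), $\|y_n'\|\le C$ and $|y_n|\le C(1+|x|^{1/2})$. A subsequence thus converges locally uniformly to some $y$ with $\|\chi y\|=1$ and $y'\in L^2$.

The $\lambda_n$ are bounded, since otherwise dividing the equation by $\lambda_n$ would give $y=0$. So $(\lambda-\mathcal L+P)y=0$ for some $\lambda$ with $\operatorname{Re}\lambda\ge0$. Each $y_j''-\kappa_j^2y_j$ decays exponentially, and together with $y'\in L^2$ this makes $y$ bounded. Applying $P$ gives $(\lambda+1-\mathcal L)Py=0$, so $Py=0$. Lemma 1 now forces $y=0$, a contradiction.

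*Step 3: comparison.* Let $y$ solve Eq. (S6), and put $g=M\chi y+f_1$. Let $y^0$ solve $\dot y^0=(\mathcal K-h^2)y^0+\chi g$ with zero initial data. With $\tilde f=g-M\chi y^0$, the same function solves
$$
\dot y^0=(\mathcal L-P-h^2)y^0+\chi\tilde f.
$$
The Laplace transform, Plancherel's theorem and Eq. (S9) give
$$
\|y^0\|_0\le Ch^{-1/2}\|g\|_0,\qquad \|g\|_0\le C\|\tilde f\|_0.
$$
By causality these bounds hold on every finite interval.

Now $\tilde f=f_1+M\chi(y-y^0)$. The difference $y-y^0$ solves the equation of Step 1 with the single source $f_2+h^2(\delta+i\mathcal V)y^0$. Equation (S8) therefore gives
$$
\|g\|_0\le C\big(\|y(z_0)\|+\|f_1\|_0+h^{-1}\|f_2\|_0\big)+C(1+K')h^{1/2}\|g\|_0.
$$
For small $h$ the last term is absorbed. Applying Eq. (S8) with local source $g$ then bounds $\sup\|y\|$, $h\|y\|_0$ and $\|\chi y\|_0$. Finally,
$$
\partial_\tau\|y'\|^2\le C\|\chi g-\chi^2y+h^2(\delta+i\mathcal V)y+f_2\|^2,
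$$
and integrating this gives the $H^1$ bound. ∎

## III. Exact equations for the soliton parameters

Write
$$
A=Be^{i\phi}(\Psi+w)(x,\tau),\qquad x=B(t-X),\qquad \Psi=\eta\Phi_d(\eta x),\qquad \eta=1+s.
$$
By the implicit function theorem, the condition $Pw=0$ fixes $(s,X,\phi)$ near the soliton. Initially $|s|+\|w\|_{H^1}\le Ch^2$. We call a trajectory *admissible* while
$$
|s|+\|w\|_{H^1}\le Kh^2,
$$
where $K$ is chosen below. In this section $C$ and $O$ are independent of $K$, whereas $O_K$ may depend on it.

Define $\xi_0=\dot s$, $\xi_1=-\dot X/h$ and $\xi_2=\dot\phi-\eta^2\omega_d-h^2V(X,\theta)$. The profile satisfies
$$
D\Psi''+(\epsilon+i)|\Psi|^2\Psi=\eta^2(i\omega_d-\delta h^2)\Psi.
$$
Substituting into Eq. (1) shows that $w$ solves Eq. (S6) with
$$
\begin{aligned}
\mathcal V&=W-(\eta^2\omega_d-\omega)/h^2, & W&=V(X+hx,\theta)-V(X,\theta),\\
\chi f_1&=R+N-\xi_0\partial_s\Psi-\xi_1\Psi'-i\xi_2\Psi, & R&=h^2\big[\delta(1-\eta^2)+iW\big]\Psi,\\
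f_2&=(\epsilon+i)|w|^2w-\xi_1w'-i\xi_2w.
\end{aligned} \tag{S11}
$$
Here
$$
N=(\epsilon+i)\big(2|\Psi|^2w+\Psi^2\bar w+2\Psi|w|^2+\bar\Psi w^2\big)-(\epsilon_p+i)\big(2|\Phi|^2w+\Phi^2\bar w\big).
$$
By Eq. (4), the quantities $d,\omega_d,\epsilon$ differ from their values at $h=0$ by $O(h^2)$. On admissible trajectories we therefore have $\mathcal V=O_K(1)$, $|N|\le O_K(h^2)\chi^2|w|$, and
$$
\|\chi^{-1}R\|\le Ch^3|\partial_tV(X,\theta)|+O_K(h^4). \tag{S12}
$$

Pairing the equation for $w$ with the $\psi_j$ gives a linear system for $\xi$ whose matrix is $1+O_K(h^2)$. Its solution is
$$
\xi_j=\langle\psi_j,R\rangle+O_K\big(h^2\|\chi^{-1}R\|+h^2\|\chi w\|\big). \tag{S13}
$$
This closes the equations for $(X,s,w)$, which do not involve $\phi$. For small $h$ it follows that $|\xi|+\|f_1\|\le Ch^3$ and $\|f_2\|=O_K(h^5)$.

Set $\Gamma=2\delta\langle\psi_0,\Phi\rangle=4\delta[1+O(\beta)]>0$ and $\sigma=\min(c_0\beta,\Gamma/2)$. Since $\dot X=O(h^4)$ and $\dot\theta\le2h^2$, Lemma 2 applies. Using $\|g\|_\sigma\le Ch^{-1}\sup\|g\|$, we find
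$$
\|w\|_{H^1}+\|\chi w\|_\sigma\le C\big(\|w(z_0)\|_{H^1}+h^2\big). \tag{S14}
$$

Because $\psi_0$ is even, only the even part of $W$ contributes to $\langle\psi_0,R\rangle$. That part is $O(h^2x^2)$, so
$$
\dot s=-\Gamma h^2s+O(h^4)+O_K(h^2\|\chi w\|).
$$
Variation of constants and the Cauchy-Schwarz inequality give
$$
|s|\le|s(z_0)|+Ch^2+O_K(h)\|\chi w\|_\sigma .
$$
For our inputs, it follows that $|s|+\|w\|_{H^1}\le Ch^2+O_K(h^3)$.

Choose $K$ large and then $h$ small, so that this is at most $Kh^2/2$. By continuity the trajectory stays admissible. Local well-posedness in $H^1$ then makes it global, and Sobolev embedding proves Theorem 1(a). From now on $K$ is fixed, and constants may depend on it.

## IV. Reduction to a circle map

*Difference estimate.* Let $\Delta$ denote the difference between two admissible trajectories on $[z_0,z_1]$. Put
$$
Y=\|\Delta w\|_{H^1}+\|\chi\Delta w\|_\sigma,\qquad Z=h^{-2}(|\Delta s|+Y),\qquad [g]=\sup_{z_0\le z\le z_1}e^{\sigma(z-z_0)/2}|g(z)|.
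$$
We have $\|\chi^{-1}\Delta R\|\le C(h^3|\Delta X|+h^2|\Delta s|)$ and $h^2|\Delta\mathcal V|\le C(h^2|\Delta X|+|\Delta s|)$. Subtracting the two linear systems for $\xi$, and again using parity for $\xi_0$, gives
$$
\begin{aligned}
|\Delta\xi|&\le C\big(h^3|\Delta X|+h^2|\Delta s|+h^2\|\chi\Delta w\|\big),\\
|\Delta\dot s+\Gamma h^2\Delta s|&\le C\big(h^4|\Delta X|+(h^3+\|\chi w\|)|\Delta s|+h^2\|\chi\Delta w\|\big),
\end{aligned} \tag{S15}
$$
where $w$ belongs to the second trajectory.

The function $\Delta w$ solves Eq. (S6) with the $\mathcal V$ of the first trajectory. Its sources, with $ih^2\Delta\mathcal V\,w$ included in $f_2$, obey
$$
\|f_1\|\le C\big(h^3|\Delta X|+h^2|\Delta s|+h^2Y\big),\qquad \|f_2\|\le C\big(h^4|\Delta X|+h^2|\Delta s|+h^3Y\big).
$$
Apply Lemma 2 to $\Delta w$. Integrate the second line of Eq. (S15), using Cauchy-Schwarz and the bound $\|\chi w\|_\sigma\le Ch^2$ from Eq. (S14). The results are
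$$
[Y]\le C\big(h^2+h^2[\Delta X]+[\Delta s]+h[Y]\big),\qquad
[\Delta s]\le C\big(h^2+h^2[\Delta X]+h[\Delta s]+h[Y]\big).
$$
For small $h$ they imply $[Z]\le C(1+[\Delta X])$.

The first line of Eq. (S15) gives $|d\Delta X/dz|\le Ch^2(|\Delta X|+Z)$. Integrating backward from $z_1$,
$$
[\Delta X]\le e^{\sigma(z_1-z_0)/2}|\Delta X(z_1)|+Ch^2\big([\Delta X]+[Z]\big).
$$
Combining these bounds, we obtain for $z_0\le z\le z_1$
$$
|\Delta X(z)|+Z(z)\le C\Big(e^{-\sigma(z-z_0)/2}+e^{\sigma(z_1-z)/2}|\Delta X(z_1)|\Big). \tag{S16}
$$

*Invariant graph.* Call a trajectory *complete* if it is admissible for all $z\in\mathbb R$. Fix $(X_*,z_*)$, and start a trajectory at $z_*-n$ with $s=w=0$. Its position at $z_*$ depends continuously on the starting position and commutes with integer shifts. We can therefore arrange $X(z_*)=X_*$.

By Eq. (S16), these trajectories converge as $n\to\infty$, and their limit is complete. Letting $z_0\to-\infty$ in Eq. (S16) shows that the complete trajectory through $(X_*,z_*)$ is unique. It also shows that its $(s,w)$ is Lipschitz in $X_*$, with constant $Ch^2$.

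Uniqueness makes this graph periodic in $X_*$ and $z_*$. On the graph, $X$ obeys a periodic scalar equation whose Lipschitz constant is $Ch^2$.

*Attraction.* Let $X$ come from an input of Theorem 1, and let $X_n$ be the complete trajectory with $X_n(n)=X(n)$. Equation (S16) gives $|X_{n+1}(n)-X_n(n)|\le Ce^{-\sigma n/2}$. Solutions of the scalar equation separate at a rate of at most $Ch^2<\sigma/4$. Hence the $X_n$ converge to a solution $X_\infty$, and the difference between the given trajectory and this limit satisfies
$$
|\Delta X|+Z\le Ce^{-\sigma z/2}.
$$
Integrating $d\Delta X/dz$ from infinity also gives $|X-X_\infty|\le Ch^2$ for all $z\ge0$.

*The scalar equation.* On a complete trajectory, set $g=-(\mathcal L-P)^{-1}(1-P)R$. The Green function of $D\partial_x^2-i\omega$ decays like $e^{-|x|}$, so $\|\chi^{-1}g\|_{H^1}\le C\|\chi^{-1}R\|$. In the same way,
$$
\|\chi^{-1}\dot g\|\le C\big(h^2|\dot s|+h^3|\dot X|+h^3|\dot\theta|\big)\le Ch^5.
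$$
The function $y=w-g$ solves Eq. (S6) with the sources of Eq. (S11), except that $R$ is replaced by $PR+h^2(\delta+i\mathcal V)g-\dot g$. By Eq. (S13), $PR$ cancels the $\xi$ terms to leading order. Thus
$$
\|f_1\|\le C(h^5+h^2\|y\|),\qquad \|f_2\|\le C(h^6+h^3\|y\|_{H^1}).
$$
Lemma 2 with $z_0\to-\infty$ gives $\sup\|y\|_{H^1}\le Ch^4+Ch\sup\|y\|_{H^1}$. Hence $\|w\|\le C(h^3|\partial_tV|+h^4)$.

Inserting this into Eq. (S13), and using that $\psi_1$ is odd, we get
$$
\frac{dX}{dz}=-\frac{\xi_1}{h}=-h\langle\psi_1,iW\Phi\rangle+O\big(h^4|\partial_tV|+h^5\big).
$$
The odd part of $W$ is
$$
-\tfrac12V_s\sin2\alpha\,\sin(4\pi hx)+\tfrac12V_l\sin(\theta-\alpha)\sin(2\pi hx).
$$
By Eq. (S4), the leading term therefore equals $\pi\mu h^2G$. Since $\partial_tV=\pi G+O(h^2)$ and $d\alpha/d\theta=(\pi/\nu)\,dX/dz$, this proves Theorem 1(b).

*Rotation number.* The period map $\mathcal P$ of the scalar equation is an increasing homeomorphism with $\mathcal P(X+1)=\mathcal P(X)+1$. We use two classical facts about such maps [25]:

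- There is a number $\rho$ with $|\mathcal P^n(X)-X-n\rho|<1$ for all $X$ and $n$.
- If $\rho=j/q$, every orbit converges to one satisfying $\mathcal P^q(X)=X+j$.

The first fact and $|X-X_\infty|\le Ch^2$ give Eq. (7). By Eq. (7), $\rho$ is the uniform limit of $[X(nL)-X(0)]/n$. These ratios depend continuously on the parameters, so $\rho$ does too.

On a periodic orbit of $\mathcal P$, the quantities $s$, $w$ and $\dot\phi$ are $qL$-periodic. The field therefore repeats up to a shift by $j$ and a constant phase. This proves Theorem 1(c). ∎

## V. Phase diagram

*(I)* At $\alpha=\pm\pi/4$ we have $\mp G\ge a-b$. If $a-b>Ch^3$, then $G+r$ has the same sign as $G$ there. The strip $|\alpha|\le\pi/4$ is then invariant, so $\rho=0$.

For the second condition, use the curves $\alpha_\pm=\pm\pi/4+\varsigma_\pm$, where $\varsigma_\pm=-(b/u)\cos(\theta\mp\pi/4)$. Here $|\varsigma_\pm|\le1/3$ and $b^2/u\le a/3$. On these curves,
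$$
\mp\Big(G-u\frac{d\alpha_\pm}{d\theta}\Big)\ge a\cos2\varsigma_\pm-\frac{b^2}{u}\ge\frac a3>|r|.
$$
The strip between them is invariant, so again $\rho=0$.

*(II)* At $\theta-\alpha=\pi/2$ we have $G\ge b-a$, and the hypothesis gives $d\alpha/d\theta>1$. At $\theta-\alpha=-\pi/2$ it gives $d\alpha/d\theta<0$. The strip $|\theta-\alpha|\le\pi/2$ is invariant, so $\rho=1$. Together with (I) and Eq. (S5), this yields Eq. (8).

*(III)* First omit $r$. Set $y=\theta-\alpha-\pi/2$, $\hat a=a/u$ and $\hat b=b/u$. Then
$$
\frac{dy}{d\theta}=1-\hat b\cos y-\hat a\sin(2\theta-2y).
$$
Take $\hat b=\sqrt{1-4/n^2}=2\varrho/(1+\varrho^2)$ with $0<\varrho<1$. Define a new angle $\varphi$ by $e^{iy}=(e^{i\varphi}+\varrho)/(1+\varrho e^{i\varphi})$. Since
$$
\frac{d\varphi}{dy}=\frac{2/n}{1-\hat b\cos y}=\frac{|1+\varrho e^{i\varphi}|^2}{1-\varrho^2},
$$
the equation becomes
$$
\frac{d\varphi}{d\theta}=\frac2n+\hat a\operatorname{Im}\big[e^{-2i\theta}H(e^{i\varphi})\big],\qquad H(\zeta)=\frac{(\zeta+\varrho)^3}{(1-\varrho^2)\,\zeta\,(1+\varrho\zeta)}.
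$$
The coefficient of $\zeta^n$ in $H$ is $H_n=(1-\varrho^2)^2(-\varrho)^{n-2}$, which is nonzero. Over $0\le\theta\le2\pi n$, every other harmonic integrates to zero at first order in $\hat a$. Hence
$$
\varphi(2\pi n)-\varphi(0)-4\pi=2\pi n\hat aH_n\sin n\varphi(0)+O(\hat a^2).
$$

For small fixed $\hat a>0$, the right side takes both signs. This persists under small changes of $\hat a$ and $\hat b$. It also persists when $r$ is restored, because $r\to0$ uniformly as $B\to\infty$. Some orbit therefore advances $y$ by exactly $4\pi$ in $n$ cycles. Along it $\alpha$ advances by $2\pi(n-2)$, so $\rho=1-2/n$.

*(IV)* Fix a small $h_1$ and put $c=kh_1^2/8$. At $h=h_1$, Eq. (S5) gives $b-a\ge akh_1^2/4>2Ch_1^3$. Condition (II) thus holds there for all small $\nu$, and $\rho=1$.

As $\epsilon$ increases to $\epsilon_p$ at fixed $\nu$, we have $u\to\infty$, and (I) gives $\rho=0$. Since $\rho$ is continuous, it takes every intermediate value. ∎
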